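# Fault-tolerant network-enabled QRAM with sublogarithmic query time and two qubits per node

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen *et al.* (2021) showed how to run a quantum random access memory (QRAM) with $N$ cells on a tree of optically linked spin nodes. Bugalho *et al.* (2022) analyzed and optimized that architecture under noise. However, its errors accumulate linearly in $N$, and a query takes at least of order $\log N$ steps. Here we remove both limitations without enlarging the nodes, by: (i) spreading high-rate error-correcting codes across the layers of the tree, whose lengths differ exponentially; (ii) broadcasting the encoded address along these layers with no time cost per hop; and (iii) confining each logical failure to the addresses beneath it. We prove that, below a constant noise threshold and with classical feed-forward, a query takes $2^{O(\sqrt{\log\log N})}=(\log N)^{o(1)}$ steps, while its infidelity tends to zero faster than any inverse power of $\log N$. Any infidelity $\delta\ge 1/N$ is reached in $\mathrm{polylog}(1/\delta)$ additional steps. Thus one electron spin and one nuclear spin per node, with lossy heralded links, suffice for a scalable QRAM.

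## Introduction

Many quantum algorithms read a classical database in superposition. Given $N=2^n$ bits $D_x$, a QRAM [1] acts on $n$ address qubits and a bus qubit as

$$
|x\rangle|b\rangle\longmapsto|x\rangle|b\oplus D_x\rangle . \tag{1}
$$

The device has of order $N$ noisy components, so the central question is how its fidelity and query time depend on $N$.

In this article, we give a protocol for the network-enabled QRAM of Refs. [2,3] whose infidelity vanishes as the memory grows, at a fixed physical error rate. Its query time is smaller than every positive power of $\log N$. All logarithms are in base 2.

In the architecture of Chen *et al.* [2], each layer of a binary tree shares a GHZ state, onto which a quantum computer teleports one address qubit. A bus photon then descends through the $n$ layers. Bugalho *et al.* [3] simulated this scheme, which they call TD-QRAM, with thousands of qubits. They also introduced TS-QRAM, which gains fidelity at the expense of time by using heralded gates. Both schemes rely on unprotected GHZ states. Phase flips of probability $\epsilon$ reduce the fidelity of an $m$-qubit GHZ state to $[1+(1-2\epsilon)^m]/2$, so the memory size is limited to about $1/\epsilon$. Both papers leave error correction as an open problem.

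Other architectures tolerate more noise. The bucket brigade has query time $O(\log N)$ and infidelity $O(\epsilon\log^2N)$ [4]. Its resilience extends to broader noise models [5] and to resource-state QRAM [6], and erasures can be suppressed to second order with a small code [7]. In these results the infidelity still grows with $N$. The closest earlier work is by Singal and Smith [8], who increase the code distance towards the root and obtain a size-independent infidelity with $O(N)$ qubits. Their upper nodes hold $\mathrm{polylog}\,N$ qubits each, and their constant-infidelity circuit has logical depth $O(\log^2N)$. Distillation [9] gives fault-tolerant queries, but calls $\mathrm{poly}(n)$ times a device whose fidelity is already $1/\mathrm{poly}(n)$.

Without noise, unbounded fan-out gates allow queries of constant depth [10]. A threshold theorem can be applied to such shallow circuits, but this takes additional qubits and long-range connections. The network has neither: it is planar, has bounded degree, and holds fewer than $2N$ qubits.

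Our construction uses several known ideas. Running a fault-tolerant Clifford circuit along a spatial direction is due to Perseguers *et al.* [11] and was made rigorous by Harley and König [12]. Correcting errors through Bell measurements on encoded states underlies Refs. [13–15], and concatenation of growing high-rate codes appears in Refs. [16,17]. We take graded protection from Ref. [8], and the division into good and bad addresses from Ref. [4]. Our contribution is a high-rate encoding adapted to the exponentially unequal layers of the tree, and a query protocol that crosses many levels of the tree at once.

## Results

**Network and noise model.** We number the layers by their height $g=0,\dots,n-1$ above the memory cells. Layer $g$ has $N/2^{g+1}$ nodes. We place them at the multiples of $2^{g+1}$, so that positions are measured in memory cells and each node lies above its left child.

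Optical links join consecutive nodes of a layer, each node to its left child, and the left-most node of each layer to the quantum computer. In Refs. [2,3] the parent–child connection carries the bus photon. We assume that it can herald entanglement like the other links. The remaining assumptions are:

1. Each node has one electron spin and one nuclear spin. In one time step it can initialize or measure a spin, apply a single-qubit gate or a CNOT, or attempt a heralded Bell pair between its electron and that of a linked node. Attempts succeed independently with probability $\eta$.
2. Every operation, including idling and Bell-pair generation, independently suffers a Pauli error with probability at most $\epsilon$.
3. A noiseless classical controller knows the data and selects operations from earlier outcomes. Its communication and computation times are not counted.
4. The quantum computer is noiseless, but its links are lossy and noisy like all others.

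The dephasing and depolarizing channels of Ref. [3] satisfy assumption 2. Amplitude damping does too once each idle step is conjugated by a random Pauli gate, since single-qubit gates are noiseless in that work.

**Query time and fidelity.** Our main result is the following.

**Theorem.** *There are absolute constants $\epsilon_0>0$, $C$ and $N_0$ with the following property. If $\epsilon\le\epsilon_0\eta$, $N\ge N_0$ and $1/N\le\delta\le1/2$, then the network implements Eq. (1) with fidelity at least $1-\delta$ in a fixed number of steps*

$$
\tau\le\frac1\eta\left(2^{\sqrt{\log\log N}}+\log\frac1\delta\right)^{C}. \tag{2}
$$

*This holds for all data and all inputs, including inputs entangled with a reference. The protocol uses no postselection and no entanglement prepared in advance. The quantum computer performs only data-independent Clifford gates and measurements on $\mathrm{poly}(n)$ qubits, whose duration is included in $\tau$, and a final Pauli correction.*

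For fixed $\eta$, choosing $\log(1/\delta)=2^{\sqrt{\log\log N}}$ gives the last row of Table I. Within the $O(\log N)$ time of TD-QRAM, the theorem gives infidelity $\exp[-(\log N)^{\beta}]$ for a constant $\beta>0$. Infidelity $1/N$ takes $\mathrm{polylog}\,N$ steps.

| Scheme | Qubits per node | Query time | Infidelity |
|---|---|---|---|
| TD-QRAM [2,3] | 2 | $O(\log N)$ | of order $\epsilon N$, until it saturates |
| Bucket brigade [4] | $O(1)$ | $O(\log N)$ | $O(\epsilon\log^2N)$ |
| Graded surface codes [8] | up to $\mathrm{polylog}\,N$ | $O(\log^2N)$ logical steps | bounded by a constant |
| This work | 2 | $(\log N)^{o(1)}$ | $(\log N)^{-\omega(1)}$ |

*Table I. Scaling with memory size at fixed error rate and link efficiency.*

**Encoding across the layers.** Each link carries at most one qubit per step. Moving $n$ address qubits in far fewer than $n$ steps therefore requires many layers in parallel, protected by a code of high rate. The difficulty is that layers $w$ apart differ in length by a factor $2^w$. A code spread over both helps only if its components already have error rates below about $2^{-w}$.

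We reach such rates in stages. A code laid out in time first turns each layer into a row of registers with error rate $2^{-\lambda}$, at a time cost $\lambda^{O(1)}$. We then repeatedly merge $M$ adjacent rows into one. A merge uses length along the layers and takes no extra time. It multiplies the number of layers by $M$, and it multiplies both the register size and the error exponent by at least $\mu M$, for a constant $\mu<1$.

After $r\approx\log n/\log M$ merges, the accumulated loss is $\mu^r$, which we offset by starting from $\lambda=M^2\mu^{-r}$. Balancing the two factors gives $\log M\approx\sqrt{\log n}$, the origin of Eq. (2).

**The encoded query protocol.** We divide the lower part of the tree into bands $j=0,\dots,r$, where band $j$ has $M^j$ layers. The top band is reliable enough to broadcast the whole address across the memory. Its logical sites are too few to read $N$ bits quickly, so it passes the query down.

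Each section of a band compares the leading address bits with its own position. It hands the remaining bits to the band beneath it if they match, and hands down zeros otherwise. The lowest band reads the data, and the steps are then reversed. A section that receives zeros learns nothing about the address, so its failure does not dephase queries to other sections.

## Discussion

The growth of error with memory size found in Refs. [2,3] is not imposed by their hardware, and neither is the logarithmic query time. Photon loss, singled out in Ref. [3] as an outstanding problem, costs only a factor $1/\eta$ in time and a factor $\eta$ in the threshold. The protocol never waits for the slowest link. It abandons a link after $O(1/\eta)$ attempts and corrects the resulting error.

The result is asymptotic. The proof gives a very small $\epsilon_0$ and very large $C$ and $N_0$. We report no simulations, and we claim no advantage at the sizes simulated in Ref. [3].

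Equation (2) counts steps of the quantum hardware. For the parameters of Ref. [3], light crosses a link in about 50 fs, while a nuclear CNOT takes 16 μs. In a sufficiently large device, signal propagation must nevertheless dominate [18]. The memory is also active in the sense of Ref. [19], since the controller processes at least of order $N$ outcomes per query.

It remains open whether the query time at fixed fidelity can be made independent of $N$ on this network, and whether small codes can bring the construction within experimental reach.

## Methods

**Elementary building blocks.** We describe the hardware and every level of encoding by the same structure, a *fusion lattice*.

A lattice is a stack of *rows*. Each row is a line of equally spaced *columns* starting at position 0, and its spacing is a multiple of that of the row below. Time is divided into *slots*, and a *site* is one column during one slot. A site has up to six edges. They lead to the two neighboring columns, to the two neighboring slots, and to the columns at the same position in the rows above and below, when these exist. A *register* consists of $q$ qubits. The lattice obeys four rules:

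1. Each site prepares a stabilizer state on at most 56 registers: up to eight for each edge, and up to eight that it reads out in the $Z$ basis. Sites designated in advance as *open* may also put one of their registers in the state $|A\rangle|0\cdots0\rangle$, where $|A\rangle=T|+\rangle$ and $T=\mathrm{diag}(1,e^{i\pi/4})$.
2. On each edge, the registers from the two ends are paired and Bell-measured qubit by qubit.
3. The state chosen at a site may depend on the outcomes of readouts and edges that lie entirely in earlier slots.
4. Sites are *bad* independently, with probability at most $p$ for ordinary sites and $p_A$ for open ones. The set of bad sites is drawn in advance. Outcomes are reported correctly except on the edges and readouts of bad sites. There they are shifted by strings that depend only on the chosen states and on random data local to the sites involved.

A shifted outcome is equivalent to a Pauli error just before the measurement.

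A lattice runs Clifford circuits by gate teleportation [20]. Draw the circuit with its operations at sites and its wires along edges, one register per wire and at most eight wires per edge. Each site prepares the Choi states of its operations, including the identity for wires that pass through it. Each Bell outcome then acts as a known Pauli operator on a wire. The controller tracks these operators, and all Pauli corrections of the circuit, in a Pauli frame.

If the only adaptive operations are Pauli corrections, no site needs to wait for an outcome. Wires can then travel any distance within one slot, and can even run backwards in time. If no wire runs backwards, rule 3 also allows Clifford gates that depend on measurements in earlier slots.

**From spins to a fusion lattice.** Take each layer as a row and each group of 128 consecutive nodes as a column, with $q=1$. The spacing at height $g$ is $2^{g+8}$. The nuclear spins of a column can hold its own 56 qubits and the at most 48 qubits with which they are paired.

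One electron Bell pair implements a CNOT or a teleportation between linked nuclear spins. A slot therefore requires a constant number of local operations and link uses. An open site applies $T$ to a fresh $|+\rangle$. A Pauli error before that gate acts as $I$ or $Z$, and so commutes with it.

Allow $a$ attempts for each link use. If all fail, randomize the two electrons, which is the same as delivering a Bell pair with a random Pauli error. Draw the errors and losses in advance for every node, link and step, and assign each link between two sites to one of them. Call a site bad if it contains an error or $a$ failed attempts in one link use. All such faults propagate to shifts on the edges and readout of that site. Hence

$$
p,\ p_A\le c\,[\,a\epsilon+(1-\eta)^a\,] \tag{3}
$$

for an absolute constant $c$. With $a=O(1/\eta)$ and $\epsilon_0$ small enough, this is below any prescribed positive constant. A slot lasts $O(1/\eta)$ steps.

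**Preparing stabilizer states.** We use Shor's repeated cat-state measurements [21], with a fixed number of repetitions. A *fault* is a Pauli error on one wire or a wrong result of one measurement.

**Lemma 1.** *Let $|\phi\rangle$ be a stabilizer state on $m$ registers, and let $s\ge1$ be an integer. There is a Clifford circuit on $2m+1$ wires, with $O(m^2qs^4)$ operations on one or two wires and only Pauli corrections as adaptive steps, that outputs $|\phi\rangle$ up to a Pauli error. If $f\le s$ faults occur, this error can be taken to act on at most $f$ registers.*

*Proof.* We twice use the following rule. Repeat a round of measurements $(s+1)^2$ times, and accept an outcome that occurs in $s+1$ consecutive rounds. If there is none, accept the last outcome. At most $s$ faulty rounds always leave $s+1$ consecutive fault-free rounds, and these agree. Moreover, any $s+1$ rounds include a fault-free one. The accepted outcome is therefore that of a fault-free round.

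To make a cat state, prepare one qubit in $|+\rangle$ on each of $m$ ancilla wires. In each round, measure every $Z_iZ_{i+1}$ by two CNOTs onto a fresh qubit of the spare wire. Apply the $X$ correction indicated by the accepted outcome. These CNOTs never propagate an $X$ error onto a cat qubit. The result is thus a cat state with arbitrary $Z$ errors and at most one $X$ error per fault.

To measure a stabilizer generator of $|\phi\rangle$, let qubit $i$ of a fresh cat control the factor of the generator on data register $i$. Then measure the cat in the $X$ basis. Each fault, including those in the cat preparation, adds an error to at most one data register.

Start the data in $|0\cdots0\rangle$ and apply the repetition rule to rounds that measure all $mq$ generators. After the fault-free round with the accepted outcome, the data equal $|\phi\rangle$ up to a known Pauli operator, which we correct at the end. Later measurements act on eigenstates of the generators, so they add only the errors caused by later faults. These touch at most $f$ registers.

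For any number of faults, Pauli errors and wrong Pauli corrections can be commuted to the end of the circuit. The output is therefore always $|\phi\rangle$ up to a Pauli error. ∎

**Merging sites into tiles.** Calderbank and Shor [22] proved that CSS codes of constant rate and linear distance exist. Thus there are constants $0<\kappa<1$ and $L_0$ such that, for each power of two $L\ge L_0$, some CSS code of length $L$ encodes $k\ge\kappa L$ qubits and corrects any error of weight at most $112\kappa L$. We increase $L_0$ where needed.

**Lemma 2.** *Partition a fusion lattice into tiles of at most $V$ sites, themselves arranged as a lattice. Suppose that $Vp\le1$ and that:*

*(a) each tile contains a grid of at least $128L$ disjoint paths (tracks) and at least $L^7q$ disjoint paths (rungs), with each rung crossing each track once;*

*(b) adjacent tiles are joined by at least $8L$ edges whose ends, within each tile, either lie on distinct tracks or are crossings on distinct rungs.*

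*Then the tiles act as the sites of a fusion lattice with*

$$
\kappa Lq\le q'\le Lq,\qquad p'\le(Vp)^{\kappa L},\qquad p_A'\le p_A+Vp. \tag{4}
$$

*A tile can instead act as a port, which transfers $q$ qubits between a new register and an old register on an edge leaving the tile from a crossing. A port is bad with probability at most $Vp$.*

*Proof.* A new register consists of $L$ old ones and holds $q$ interleaved code blocks, so $q'=kq$. An error on one old register affects one position of each block. A tile must prepare an encoded stabilizer state on $m\le56L$ old registers. Lemma 1 with $s=L$ does this with at most $128L$ wires and $O(L^6q)\le L^7q$ operations.

*Layout.* Give each wire its own track and each operation its own rung, in order. For an operation on two wires, one wire travels along the rung to the other and returns. Outputs destined for readout are measured on their own tracks.

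Each other output is assigned to one of the edges in (b), with matching assignments in the two tiles. It moves along its own track to a rung, along that rung to the track of its target, and along that track to the target. If the targets lie on distinct rungs, we use those rungs and the last leg is empty. Otherwise we choose distinct rungs for the outputs going to that neighbor. An edge of a track or rung then carries at most two wires, plus one for each of the six neighbors. The layout therefore respects the limit of eight.

*Decoding.* The boundary edges perform a transversal Bell measurement between encoded registers. For a CSS code, the strings of $ZZ$ and $XX$ outcomes are classical codewords, uniformly random within cosets that specify the logical outcomes. The controller subtracts the Pauli frames of the two tiles and corrects each string from its syndrome. Readout is treated in the same way. Each new outcome is computed from old outcomes in and between the tiles concerned, so rule 3 is preserved.

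*Errors.* Call a tile bad if it has more than $\kappa L$ bad sites. A bad site shifts at most 56 register outcomes. Each shift is either a fault in the circuit or an error on one output register. By Lemma 1, a good tile contributes at most $56\kappa L$ wrong positions to any block. Its readout, and every edge between two good tiles, is therefore decoded correctly.

A bad tile still outputs the intended state up to a Pauli error. After syndrome decoding, this only shifts the logical outcomes on its own edges and readout, by an amount that depends on the errors and not on the codewords. The internal measurements of a tile involve no outside qubits, so their outcomes count as local random data. Tiles are disjoint and hence bad independently. A union bound over sets of $\lfloor\kappa L\rfloor+1$ sites gives the bound on $p'$. This establishes rule 4 for ordinary tiles.

*Open tiles and ports.* An open tile contains one open site. It feeds that site's register into the plain encoding circuit of the code, which has $O(L^2)$ operations, and prepares its other registers as before. A port prepares $q$ Bell pairs, encodes one half, and sends the other half out unencoded. We call these tiles bad if they contain any bad site, which gives the remaining bounds. ∎

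**Tiles within one layer.** We first spend time to suppress the noise of each layer.

**Lemma 3.** *There is a constant $p_*>0$ such that, if the physical lattice has $p,p_A\le p_*$, the following holds for every $\lambda\ge2$. For some power of two $\ell=\lambda^{O(1)}$, squares of $\ell$ columns and $\ell$ slots form a fusion lattice with*

$$
\lambda\le q\le\ell,\qquad p\le2^{-\lambda},\qquad p_A\le10^{-3}.
$$

*Proof.* Fix a power of two $L_1\ge\max(L_0,34/\kappa,3000)$. Put $L_{i+1}=L_i^2$ and $p_*=L_1^{-17}$. At stage $i$, apply Lemma 2 with $L=L_i$ to squares of $L_i^8$ columns and $L_i^8$ slots within a row. Tracks are paths at a fixed slot, and rungs are paths at a fixed column.

The incoming registers have at most $L_1\cdots L_{i-1}<L_i$ qubits, so (a) holds. Horizontal neighbors meet on every track, and temporal neighbors meet on every rung. Vertical neighbors meet in their first columns, once on each track. Thus (b) holds.

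We claim that $Vp\le1/L_i$ at stage $i$, where $V=L_i^{16}$. This is true for $i=1$. If it holds at stage $i$, then $p'\le L_i^{-\kappa L_i}\le L_{i+1}^{-17}$, so it holds at stage $i+1$. Throughout, $p_A\le p_*+\sum_i1/L_i\le3/L_1$.

Stop at the first $i$ with $\kappa L_i\ge\lambda$. Then $q\ge\lambda$ and $p\le2^{-\lambda}$. Also $L_i\le\max(L_1,\lambda^2/\kappa^2)$, and $\ell=(L_1\cdots L_i)^8\le L_i^{16}$. ∎

We fix $\epsilon_0$ so that Eq. (3) is at most $p_*$.

**Tiles across layers.** Let $M$ be the least power of two that is at least $\max\{2^{\sqrt{\log n}},\log(1/\delta)\}$. Then $M\le2n$, and $M$ exceeds any required constant once $N_0$ is large. Let $r$ be the largest integer with $6M^r\le n$, and define

$$
w_j=M^j,\qquad Q_j=M^{j+2},\qquad \mu=\kappa/256,\qquad\lambda=M^2\mu^{-r}. \tag{5}
$$

Since $r\le\log n/\log M\le\log M$, we have $\lambda=M^{O(1)}$. Lemma 3 then gives $\ell=M^{O(1)}$. We call the resulting rows *0-rows*. Their spacing at height $g$ is $\sigma_02^g$, with $\sigma_0=256\ell$. From now on, a slot lasts $O(\ell/\eta)$ steps.

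**Lemma 4.** *For $0\le j\le r$, the $w_j$ layers starting at height $g$ form a $j$-row of spacing $\sigma_j2^g$, provided this spacing is at most $N$. Here $\sigma_j$ is a power of two, and $\sigma_j\le2^{4w_j}$ for $j\ge1$. Stacked $j$-rows form a fusion lattice, with unchanged slots, in which*

$$
q_j\ge Q_j,\qquad p_j\le2^{-Q_j},\qquad p_A\le1/210. \tag{6}
$$

*A port between a $j$-row and a $(j-1)$-row directly beneath it is bad with probability at most $2^{(3-M)w_j}$.*

*Proof.* We show by induction that $\lambda_j\le q_j\le\ell w_j$ and $p_j\le2^{-\lambda_j}$, where $\lambda_j=\lambda(\mu M)^j\ge Q_j$. The case $j=0$ is Lemma 3.

For $j\ge1$, take a stack of $M$ rows of level $j-1$. Their spacings grow by a factor $B=2^{w_{j-1}}$ from each row to the next. A tile consists of one slot of $4^{w_j}$ consecutive columns of the top row, together with all sites of the stack in the same interval of positions. Hence

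$$
V=4^{w_j}\sum_{i=0}^{M-1}B^i\le2^{3w_j},\qquad
\sigma_j=4^{w_j}B^{M-1}\sigma_{j-1}\le2^{4w_j}.
$$

The last inequality uses $\log\sigma_{j-1}\le w_j$, which holds for large $M$.

Apply Lemma 2 with $L=M/128$. The tracks are the $M$ rows. The rungs are the $4^{w_j}$ vertical paths descending from the top row. Since $L^7q_{j-1}\le M^{O(1)}w_j\le4^{w_j}$, condition (a) holds.

Horizontal and temporal neighbors meet on every track. For vertical neighbors, the rungs of the upper tile are $2^{w_j}$ times farther apart than those of the lower tile. The first $4^{w_j}/2^{w_j}\ge8L$ upper rungs therefore continue, through vertical edges, into distinct rungs of the lower tile. Thus (b) holds.

Because $\lambda_{j-1}\ge Mw_j\ge6w_j$, Eq. (4) gives

$$
p_j\le\left(2^{3w_j-\lambda_{j-1}}\right)^{\kappa M/128}\le2^{-\mu M\lambda_{j-1}}=2^{-\lambda_j},
$$

and $2\mu Mq_{j-1}\le q_j\le Mq_{j-1}$. Finally, $Vp_{j-1}\le2^{(3-M)w_j}$. This is the bound for ports, and it gives $p_A\le10^{-3}+\sum_{j\ge1}2^{(3-M)w_j}\le1/210$. ∎

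**Bands, blocks and stations.** *Band* $j$ is the $j$-row that starts at height $w_0+\dots+w_{j-1}$, with band 0 at height 0. The lowest $(j-1)$-row inside band $j$ lies directly above band $j-1$, so ports can connect the two bands. Together, the bands use at most $2w_r<n$ layers. For $j\ge1$, the spacing of band $j$ is at most $2^{5w_j}\le N$.

Put $h_j=6w_j$ for $1\le j\le r$, and $h_{r+1}=n$. A *$j$-block* is the part of band $j$ above an aligned interval of $2^{h_{j+1}}$ memory cells. There is a single $r$-block. In all cases $h_{j+1}\le6w_{j+1}=6Q_j/M$. For large $M$, one register of a $j$-block therefore holds any fixed multiple of $h_{j+1}$ qubits.

Each block is divided into *stations* of at least $Q_j^5$ columns:

- For $j\ge1$, a station is the part above one $(j-1)$-block. It has at least $2^{w_j}\ge Q_j^5$ columns.
- For $j=0$, a station has exactly $Q_0^5$ columns. It covers $\sigma_0M^{10}=M^{O(1)}$ cells, which is at most $2^{h_1}$ because $h_1=\min(6M,n)\ge M/2$.

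**Non-Clifford gates in a station.** A station keeps its working qubits in its first column. It applies $T$ by consuming a state $|A\rangle$, with a CNOT, a measurement, and a Clifford correction in the next slot.

These states are distilled with the 15-qubit code of distance three, on which transversal $T$ acts as logical $T^\dagger$ [23]. Encode $|+\rangle$, apply $T$ to all 15 qubits, correct errors, decode, and apply the Clifford gate $T^2$. A faulty input state acts on one code qubit only. The output is therefore exactly $|A\rangle$ unless at least two inputs are faulty.

Iterate this over $\log Q_j$ levels, starting from $15^{\log Q_j}\le Q_j^4$ open sites. Call a raw state faulty if its site is bad, and call an output faulty if at least two of its inputs are. Each level maps a fault probability $u$ to at most $105u^2$. The final state is thus faulty with probability at most

$$
(105p_A)^{Q_j}\le2^{-Q_j}. \tag{7}
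$$

A station has enough columns to run $O(h_{j+1})$ such trees side by side. The raw states are created in distinct columns, in a slot when no other wire passes through them. At each level, the 15 states of a group move to the group's first column. Finally, the outputs move to the working column. No edge carries more than $O(h_{j+1})$ qubits, and each level takes $O(1)$ slots.

A Toffoli gate is a fixed exact Clifford+$T$ circuit. A station can therefore apply a layer of Toffoli gates to $O(h_{j+1})$ qubits in $O(\log Q_j)$ slots. It can compute or uncompute their AND in $O(\log^2Q_j)$ slots.

**The query and its duration.** A $j$-block receives a bus bit $b$ and an address $x$ of $h_{j+1}$ bits, which it stores in its first column. Its task is

$$
|b,x\rangle\longmapsto(-1)^{bD_x}|b,x\rangle, \tag{8}
$$

where $D$ is restricted to the cells beneath the block.

A ladder of CNOTs along the block *broadcasts* a computational-basis copy of $(b,x)$ to every station in one slot. The copies are later *erased* by measuring them in the $X$ basis and applying $Z$ corrections to the original.

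A 0-block first broadcasts its input. Each station then goes through its cells $x'$ in turn. It computes the bit $b\,[x=x']$, applies $Z$ to it if $D_{x'}=1$, and uncomputes it. The copies are then erased. This takes $M^{O(1)}$ slots.

For $j\ge1$, write $x=(u,z)$, where $z$ consists of the last $h_j$ bits. Station $i$ holds a string $y_i$ of $1+h_j$ qubits, initially zero. Define the unitary $G$ by

$$
y_i\longmapsto y_i\oplus[u=i]\,(b,z)\quad\text{for all }i. \tag{9}
$$

To apply $G$, the block broadcasts its input. Each station computes $[u=i]$, copies this flag, updates $y_i$ with one layer of Toffoli gates, and uncomputes the flags. The broadcast copies are then erased. This implements $G$ on arbitrary states of the $y_i$ in $O(\log^2Q_j)$ slots. The block performs its task as follows:

1. Apply $G$.
2. Send each $y_i$ through a port to the $(j-1)$-block beneath station $i$.
3. Run all these blocks in parallel, and return each $y_i$ through a second port.
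4. Apply $G$ again, then measure every $y_i$ in the $Z$ basis and ignore the outcome.

The ports occupy a spare column, and no other wire passes through them.

The quantum computer acts as a noiseless site to the left of the $r$-block. It teleports the input in and the output back, and applies a Hadamard gate to the bus before and after. This turns Eq. (8) into Eq. (1). It encodes its own registers directly, on $O(\ell w_r)=\mathrm{poly}(n)$ qubits. There are $O(\log M)$ levels of encoding, each acting in parallel on code blocks of length $M^{O(1)}$, so this takes depth $M^{O(1)}$.

Since $r\le\log M$, the total number of slots is

$$
R=M^{O(1)}+\sum_{j=1}^{r}O(\log^2Q_j)=M^{O(1)}.
$$

Each slot lasts $O(\ell/\eta)$ steps, so $\tau\le M^{O(1)}/\eta$. This proves Eq. (2).

**Fidelity of the query.** Say that a block *fails* if one of its ordinary sites is bad, one of its distilled states is faulty, or one of the two ports above it is bad. A $j$-block has at most $R\,2^{6w_{j+1}}$ sites, and at most that many distillation trees. By Lemma 4 and Eq. (7), it fails with probability at most

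$$
2R\,2^{6w_{j+1}-Q_j}+2\cdot2^{(3-M)w_{j+1}}\le4R\,2^{(6-M)M}.
$$

Call an address *good* if none of the $r+1$ blocks above its cell fails. For every address $x$,

$$
\Pr[x\text{ is not good}]\le4(r+1)R\,2^{(6-M)M}. \tag{10}
$$

It remains to show that all good addresses stay mutually coherent, even though many blocks may fail.

Fix the set of bad sites. Let $\omega$ record all true outcomes and all local random data. It determines the reported outcomes, the chosen states and the Pauli frames. Every qubit of the lattice is measured, so the query has one Kraus operator $K_\omega$ per record, with $\sum_\omega K_\omega^\dagger K_\omega=I$. For fixed $\omega$, each block, together with the ports above it and everything beneath it, acts as a linear operator $K$ on the qubits handed to it. We express $K$ in the controller's Pauli frame.

We claim that for each block that does not fail there is a scalar $c$ such that

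$$
K|\mathbf 0\rangle=c|\mathbf 0\rangle,\qquad K|b,x\rangle=c\,(-1)^{bD_x}|b,x\rangle. \tag{11}
$$

Here $|\mathbf 0\rangle$ is the all-zero input, and the second identity holds whenever none of the lower blocks above cell $x$ fails.

The operations of such a block are exact. Its teleportations, gate injections and erasures contribute only scalars independent of the input. This proves Eq. (11) for $j=0$. For $j\ge1$, let $K_i$ be the operators of the blocks beneath it, which may be arbitrary, and let $m_i$ be the outcomes in step 4. Then, for a scalar $\gamma$,

$$
K|b,x\rangle=\gamma\Big(\bigotimes_i\langle m_i|\Big)\,G\,\Big(\bigotimes_iK_i\Big)\,G\,|b,x\rangle\bigotimes_i|\mathbf 0\rangle .
$$

On the all-zero input, both applications of $G$ act trivially. The first identity follows, with

$$
c=\gamma\prod_i\langle m_i|K_i|\mathbf 0\rangle .
$$

Now take $x=(u,z)$ with no failed block on its path. For $i\ne u$, $G$ leaves $y_i$ untouched, so station $i$ contributes the same factor $\langle m_i|K_i|\mathbf 0\rangle$. By induction, block $u$ returns $c_u(-1)^{bD_x}|b,z\rangle$, and the second $G$ resets $y_u$ to zero. Station $u$ therefore contributes

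$$
(-1)^{bD_x}c_u\langle m_u|\mathbf 0\rangle=(-1)^{bD_x}\langle m_u|K_u|\mathbf 0\rangle,
$$

where we used the first identity for block $u$. This proves Eq. (11).

Let $U$ be the ideal query and $\Pi$ the projector onto good addresses. If $\Pi\ne0$, Eq. (11) for the $r$-block gives $K_\omega\Pi=c_\omega U\Pi$, and completeness gives $\sum_\omega|c_\omega|^2=1$. The two isometries

$$
W=\sum_\omega K_\omega\otimes|\omega\rangle,\qquad W_0=U\otimes\sum_\omega c_\omega|\omega\rangle
$$

therefore agree on the range of $\Pi$. For any pure input $|\psi\rangle$, including a reference system, the fidelity satisfies

$$
1-F\le1-\big|\langle\psi|W_0^\dagger W|\psi\rangle\big|^2\le\big\|(W-W_0)|\psi\rangle\big\|^2\le4\big\|(I-\Pi)|\psi\rangle\big\|^2 .
$$

The final bound holds trivially if $\Pi=0$. The bad sites are drawn independently of the input, so averaging over them and using Eq. (10) gives, for large $M$,

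$$
1-F\le16(r+1)R\,2^{(6-M)M}\le2^{-M}\le\delta .
$$

This completes the proof of the theorem. ∎
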